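\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Minimal unbounded Stinespring representations]{Existence and domain independence of minimal unbounded Stinespring representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

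\begin{abstract}
An unbounded Stinespring representation expresses a multilinear map on *-algebras as
$$\Phi(a_1,\dots,a_k)=X_0\pi_1(a_1)X_1\cdots\pi_k(a_k)X_k,$$
with *-representations $\pi_i$ and closed operators $X_i$. Christensen proved that two minimal representations on the same pair of dense domains have unitarily equivalent $\pi_i$, and he left open whether minimal ones exist. We show that every unbounded Stinespring representation can be reduced to a minimal one. We then remove the assumption on the domains. For separable C*-algebras and arbitrary Hilbert spaces, the minimal $\pi_i$ depend only on the closures of the operators $\Phi(a_1,\dots,a_k)$. This fails for the map $f\mapsto[d/dt,f]$ on $C^\infty(\T)$, and for a bounded map on a nonseparable commutative C*-algebra. We also show that every bounded linear map from a C*-algebra into the operators on a separable Hilbert space has a minimal unbounded Stinespring representation, with a unique *-representation.
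\end{abstract}

\maketitle

\section{Introduction}

By Stinespring's theorem \cite{St}, a completely positive map on a C*-algebra has the form $X^*\pi(\cdot)X$, and a minimal such expression is unique up to unitary equivalence \cite[Proposition 4.2]{Pa}. Christensen and Sinclair \cite{CS} showed that a completely bounded multilinear map has the form
\begin{equation}\label{rep}
\Phi(a_1,\dots,a_k)=X_0\pi_1(a_1)X_1\cdots\pi_k(a_k)X_k
\end{equation}
with bounded operators $X_i$. Paulsen and Suen \cite{PSu} obtained a uniqueness result for a special kind of representation of linear maps.

In \cite{C2} Christensen allowed the $X_i$ to be closed and densely defined, so as to include the products of commutators which occur in noncommutative geometry. Then \eqref{rep} is required to hold on a dense subspace $\E$, and the product of the adjoints is required to be defined on a dense subspace $\F$. His main result \cite[Theorem 3.2]{C2} compares two minimal representations with the same $\E$ and the same $\F$. They are linked by closed injective operators $T_i$, whose polar decompositions give unitary equivalences of the *-representations. (We use the numbering of the arXiv version of \cite{C2}.)

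That theorem leaves two questions. The first, raised in \cite{C2}, is whether a given representation can be reduced to a minimal one. This is proved there for completely bounded maps, and for $k=1$ when the values of $\Phi$ are bounded. The second is whether the $\pi_i$ are invariants of $\Phi$ itself. The space $\F$ is an auxiliary choice, and so is $\E$ when the values of $\Phi$ are bounded.

We answer the first question affirmatively, with no extra hypothesis, in Theorem \ref{exist}. The difficulty described in \cite{C2} is that compressing a closed operator may destroy closability. We avoid it by treating each variable separately and constructing the $X_i$ only at the end.

Our main result, Theorem \ref{main}, concerns the second question. For separable C*-algebras, the $\pi_i$ of a minimal representation depend only on the closures of the operators $\Phi(a_1,\dots,a_k)$. No relation between the domains is assumed, and the Hilbert spaces are arbitrary. For general *-algebras the same holds for countably generated representations, provided that $\Phi$ is continuous for a C*-seminorm in the variable considered. The operators $T_i$ need not exist in this setting, so a different proof is required. We construct a possibly discontinuous pairing between modules over the enveloping von Neumann algebra and use comparison of projections. Section \ref{sec:ex} shows that neither the continuity nor the countability assumption can be dropped. In particular, for the geometrical maps, the common domains in Christensen's theorem are really needed.

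One consequence, Corollary \ref{linear}, is that every bounded linear map of a C*-algebra into $B(H)$, with $H$ separable, has a minimal unbounded Stinespring representation, and that its *-representation is unique. For bounded homomorphisms an unbounded representation was found in \cite[Corollary 2.5]{C1}. The recent preprint \cite{OA}, which we do not use, asserts that those maps are in fact similar to *-homomorphisms. General bounded maps have earlier been dilated to homomorphisms on Banach spaces \cite{HLLL}, and unbounded completely positive maps are treated in \cite{STT}.

Lemma \ref{reduce} below is an abstract form of arguments in \cite{C2}. It parallels Kalman's reduction and the pseudo-similarity of minimal realizations in systems theory, see \cite{He,AKP}. Our dilations are relatives of the invariant Kolmogorov decompositions in \cite{CG}.

\section{Unbounded Stinespring representations and their reduction}

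A representation of a *-algebra $A$ is a *-homomorphism into the bounded operators on a Hilbert space. Inner products are linear in the first variable, and $[S]$ is the closed linear span of $S$. We write $\rho\preceq\pi$ if $\rho$ is unitarily equivalent to a subrepresentation of $\pi$. Recall that $\rho\preceq\pi\preceq\rho$ implies unitary equivalence. A representation $\pi$ on $K$ is \emph{countably generated} if $K=[\pi(A)S]$ for a countable set $S$. This property passes to subrepresentations.

Throughout, $A_1,\dots,A_k$ are complex *-algebras, not necessarily unital, $G$ and $H$ are Hilbert spaces, and $\E\subseteq G$ and $\F\subseteq H$ are dense subspaces. The map $\Phi$ is $k$-linear on $A_1\times\dots\times A_k$, and its values are linear operators $\E\to H$. We abbreviate $(a_1,\dots,a_k)$ to $a$. The following definition is that of \cite{C2}.

\begin{definition}
An \emph{unbounded Stinespring representation} of $\Phi$ on $(\E,\F)$ consists of representations $\pi_i$ of $A_i$ on Hilbert spaces $K_i$, $1\le i\le k$, and closed densely defined operators $X_i$ from $K_{i+1}$ to $K_i$, $0\le i\le k$, where $K_0=H$ and $K_{k+1}=G$. For every $a$, the product in \eqref{rep} must be defined and equal to $\Phi(a)$ on $\E$, and $X_k^*\pi_k(a_k^*)\cdots\pi_1(a_1^*)X_0^*$ must be defined on $\F$. It is \emph{minimal} if, for each $i$, both of the sets
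\begin{gather*}
\{\pi_i(a_i)X_i\cdots\pi_k(a_k)X_k\gamma : a_j\in A_j,\ \gamma\in\E\},\\
\{\pi_i(a_i)X_{i-1}^*\cdots\pi_1(a_1)X_0^*\eta : a_j\in A_j,\ \eta\in\F\}
\end{gather*}
span dense subspaces of $K_i$.
\end{definition}

If such a representation exists, then
\begin{equation}\label{adm}
\F\subseteq\dom\Phi(a)^*\quad\text{for all }a,
\end{equation}
so every $\Phi(a)$ is closable. We now isolate what a representation says about a single variable.

\begin{definition}
Let $Q,R$ be vector spaces and $A$ a *-algebra. A \emph{form} is a map $B:Q\times A\times R\to\C$ which is conjugate linear in the first variable and linear in the other two. A \emph{dilation} $(K,\pi,r,l)$ of $B$ consists of a representation $\pi$ of $A$ on $K$ and linear maps $r:R\to K$ and $l:Q\to K$ with
$$B(y,a,x)=\la\pi(a)r(x),l(y)\ra .$$
It is \emph{minimal} if $[\pi(A)r(R)]=[\pi(A)l(Q)]=K$.
\end{definition}

\begin{lemma}\label{reduce}
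Let $(K,\pi,r,l)$ be a dilation of $B$.
\begin{itemize}
\item[(i)] There is a projection $q\in\pi(A)'$ such that $(qK,\pi|qK,qr,ql)$ is a minimal dilation of $B$.
\item[(ii)] If $(L,\rho,r',l')$ is a minimal dilation of $B$, then $\rho\preceq\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $p$ be the projection onto $[\pi(A)r(R)]$ and $q$ the projection onto $[\pi(A)p\,l(Q)]$. Both lie in $\pi(A)'$, and $q\le p$. We have $\pi(a)p\,l(y)=q\pi(a)p\,l(y)=\pi(a)q\,l(y)$. Hence $[\pi(A)q\,l(Q)]=qK$, and
$$B(y,a,x)=\la r(x),\pi(a^*)p\,l(y)\ra=\la\pi(a)q\,r(x),q\,l(y)\ra .$$
Finally, $q\pi(A)r(R)$ spans a dense subspace of $qpK=qK$.

(ii) By (i) we may assume that both dilations are minimal. Let $N\subseteq K\oplus L$ be the closed span of the vectors $(\pi(a)r(x),\rho(a)r'(x))$. It is invariant under $\pi\oplus\rho$ and orthogonal to all vectors $(\pi(b)l(y),-\rho(b)l'(y))$. By the four density conditions, $N$ is the graph of a closed injective operator with dense domain and dense range. The unitary in its polar decomposition intertwines $\pi$ and $\rho$, as in \cite[Lemma 2.6]{C2}.
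\end{proof}

Consider the algebraic tensor products
$$R_i=A_i\otimes\dots\otimes A_k\otimes\E,\qquad Q_i=A_i\otimes\dots\otimes A_1\otimes\F,$$
with $R_{k+1}=\E$ and $Q_0=\F$. For $1\le i\le k$ define a form $\Phi_i$ on $Q_{i-1}\times A_i\times R_{i+1}$ by
$$\Phi_i(a_{i-1}^*\otimes\dots\otimes a_1^*\otimes\eta,\ a_i,\ a_{i+1}\otimes\dots\otimes a_k\otimes\gamma)=\la\Phi(a)\gamma,\eta\ra .$$
An unbounded Stinespring representation gives a dilation $(K_i,\pi_i,r_i,l_i)$ of each $\Phi_i$, where
\begin{equation}\label{rl}
\begin{aligned}
r_i(a_{i+1}\otimes\dots\otimes a_k\otimes\gamma)&=X_i\pi_{i+1}(a_{i+1})\cdots\pi_k(a_k)X_k\gamma,\\
l_i(a_{i-1}\otimes\dots\otimes a_1\otimes\eta)&=X_{i-1}^*\pi_{i-1}(a_{i-1})\cdots\pi_1(a_1)X_0^*\eta .
\end{aligned}
\end{equation}
It is minimal exactly when these $k$ dilations are minimal. Conversely, minimal dilations fit together even when they are chosen independently of each other.

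\begin{proposition}\label{assemble}
Assume \eqref{adm}, and let $(K_i,\pi_i,r_i,l_i)$ be any minimal dilation of $\Phi_i$, for $1\le i\le k$. Then there are operators $X_0,\dots,X_k$ which, together with the $\pi_i$, form a minimal unbounded Stinespring representation of $\Phi$ on $(\E,\F)$ satisfying \eqref{rl}.
\end{proposition}

\begin{proof}
For $1\le i\le k$ define linear maps $e_i:R_i\to K_i$ and $f_i:Q_i\to K_i$ by
$$e_i(a_i\otimes x)=\pi_i(a_i)r_i(x),\qquad f_i(a_i\otimes y)=\pi_i(a_i)l_i(y).$$
Let $e_{k+1}:\E\to G$ and $f_0:\F\to H$ be the inclusions. All these maps have dense range. Define also linear maps $r_0:R_1\to H$ and $l_{k+1}:Q_k\to G$ by
\begin{align*}
r_0(a_1\otimes\dots\otimes a_k\otimes\gamma)&=\Phi(a)\gamma,\\
l_{k+1}(a_k^*\otimes\dots\otimes a_1^*\otimes\eta)&=\Phi(a)^*\eta .
\end{align*}
For $0\le i\le k$ we have
\begin{equation}\label{key}
\la r_i(x),f_i(y)\ra=\la e_{i+1}(x),l_{i+1}(y)\ra\qquad(x\in R_{i+1},\ y\in Q_i).
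\end{equation}
Indeed, for $x=a_{i+1}\otimes\dots\otimes a_k\otimes\gamma$ and $y=a_i^*\otimes\dots\otimes a_1^*\otimes\eta$, both sides equal $\la\Phi(a)\gamma,\eta\ra$.

Since $f_i$ has dense range, \eqref{key} shows that $e_{i+1}(x)\mapsto r_i(x)$ is a well defined operator. It is densely defined, and by \eqref{key} its adjoint sends $f_i(y)$ to $l_{i+1}(y)$. So it is closable. Its closure $X_i$ satisfies
$$X_ie_{i+1}(x)=r_i(x),\qquad X_i^*f_i(y)=l_{i+1}(y).$$
Apply the first identity successively for $i=k,\dots,0$, and the second for $i=0,\dots,k$. This shows that both products are defined on the required domains, and that \eqref{rep} and \eqref{rl} hold.
\end{proof}

\begin{theorem}\label{exist}
The map $\Phi$ has an unbounded Stinespring representation on $(\E,\F)$ if and only if \eqref{adm} holds and every $\Phi_i$ has a dilation. In that case it has a minimal one on $(\E,\F)$. Its *-representations may be taken to be subrepresentations of those in any given unbounded Stinespring representation on $(\E,\F)$, or of those in any given dilations of the $\Phi_i$.
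\end{theorem}

\begin{proof}
Necessity follows from \eqref{rl}. Given dilations, reduce each one by Lemma \ref{reduce}(i) and apply Proposition \ref{assemble}.
\end{proof}

On domains of countable algebraic dimension, existence can be tested on scalar forms. This rests on the following lemma.

\begin{lemma}\label{glue}
Let $B$ be a form on $Q\times A\times R$, where $Q=\bigoplus_{n\in\N}Q^n$ and $R=\bigoplus_{m\in\N}R^m$ are algebraic direct sums of normed spaces. Suppose that each restriction of $B$ to $Q^n\times A\times R^m$ has a dilation $(K_{nm},\pi_{nm},r_{nm},l_{nm})$ with $r_{nm}$ and $l_{nm}$ bounded, and that $\sup_{n,m}\|\pi_{nm}(a)\|<\infty$ for each $a\in A$. Then $B$ has a dilation with representation $\bigoplus_{n,m}\pi_{nm}$.
\end{lemma}

\begin{proof}
We may multiply $r_{nm}$ by a positive number and divide $l_{nm}$ by the same number. So we may assume that $\|r_{nm}\|\le2^{-n}$ when $n\ge m$, and that $\|l_{nm}\|\le2^{-m}$ when $n<m$. Then the formulas
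$$r(x)=\bigoplus_n r_{nm}(x)\quad(x\in R^m),\qquad l(y)=\bigoplus_m l_{nm}(y)\quad(y\in Q^n)$$
define vectors in $\bigoplus_{n,m}K_{nm}$. Only the summand $K_{nm}$ contributes to $\la\pi(a)r(x),l(y)\ra$, which therefore equals $B(y,a,x)$.
\end{proof}

Below, $\hat\otimes$ is the projective tensor product of Banach spaces, an empty product is $\C$, and $\max$ denotes the maximal operator space structure. Complete boundedness is meant in the sense of \cite{CS}.

\begin{proposition}\label{criterion}
Let the $A_j$ be C*-algebras, let $\E$ and $\F$ have countable algebraic dimension, and assume \eqref{adm}. Then $\Phi$ has a minimal unbounded Stinespring representation on $(\E,\F)$ if and only if, for all $i$, all $\gamma\in\E$ and all $\eta\in\F$, the function $\la\Phi(\cdot)\gamma,\eta\ra$ extends to a completely bounded trilinear form on
$$\max(A_1\hat\otimes\cdots\hat\otimes A_{i-1})\times A_i\times\max(A_{i+1}\hat\otimes\cdots\hat\otimes A_k).$$
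For $k=1$ this just says that the functionals $\la\Phi(\cdot)\gamma,\eta\ra$ are bounded.
\end{proposition}

\begin{proof}
Bounded maps on a maximal operator space are completely bounded. So, by the theorem of Paulsen and Smith \cite{PS}, a trilinear form on $\max(E)\times A_i\times\max(F)$ is completely bounded exactly when it can be written as $\la\pi(a)\beta(x),\alpha(y)\ra$, with $\pi$ a representation, $\beta$ bounded and linear on $F$, and $\alpha$ bounded and conjugate linear on $E$. Sufficiency now follows from Lemma \ref{glue}, applied to the decompositions of $Q_{i-1}$ and $R_{i+1}$ given by bases of $\F$ and $\E$, and from Theorem \ref{exist}.

For necessity, note that $Xu$ is bounded whenever $X$ is closed and $u$ is a bounded operator from a Banach space with range in $\dom X$. Repeated use of this shows that the maps \eqref{rl} are continuous in each algebra variable, for fixed $\gamma$ and $\eta$. By uniform boundedness they are bounded multilinear maps, and they provide $\beta$ and $\alpha$.
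\end{proof}

\section{Two lemmas on von Neumann algebras}

In this section $M$ is a von Neumann algebra with normal unital representations on $K$ and $L$. We regard these spaces as $M$-modules and use $\preceq$ for closed submodules. The symbols $\sim$ and $\precsim$ refer to Murray--von Neumann comparison of projections. Let $N$ be the commutant of $M$ on $K\oplus L$, and let $P\in N$ be the projection onto $K$. For a vector $\xi$, let $s(\xi)$ be the least projection in $M$ which fixes $\xi$. We need three standard facts.

\begin{itemize}
\item[(a)] If $s(\zeta)\precsim s(\xi)$ in $M$, then $[M\zeta]\preceq[M\xi]$. This is a theorem of Murray and von Neumann, see \cite[Section 7.2]{KR}.
\item[(b)] For $\omega\in M_*$, the left ideals $\{m:\omega(Mm)=0\}$ and $\{m:\omega(m^*M)=0\}$ are $M(1-e)$ and $M(1-f)$ for projections $e\sim f$. This follows from the polar decomposition of $\omega$, see \cite[Section 7.3]{KR}.
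\item[(c)] If $L_1\subseteq L_2\subseteq\cdots$ are closed submodules of $L$ with $L_n\preceq K$ for all $n$, then $[\bigcup_nL_n]\preceq K$.
\end{itemize}

We recall the proof of (c). Let $q_n\in N$ be the projection onto $L_n$, with $q_0=0$. It suffices to find orthogonal projections $p_n\le P$ with $p_n\sim q_n-q_{n-1}$. After cutting by a central projection, $P$ is properly infinite or finite. In the first case $P$ is the sum of a sequence of projections equivalent to $P$, and we place one $p_n$ under each. In the second case, suppose that $p_1,\dots,p_{n-1}$ have been chosen. We have $q_n\precsim P$, and equivalent subprojections of the finite projection $P$ have equivalent complements in $P$. Hence $q_n-q_{n-1}\precsim P-\sum_{j<n}p_j$, and the induction continues.

The first lemma replaces the closed intertwining operator of \cite{C2}. The pairing in it is not assumed to be continuous in either variable.

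\begin{lemma}\label{pairing}
Let $V\subseteq K$ and $W\subseteq L$ be $M$-invariant linear subspaces, with $W$ dense. Let $\{\cdot,\cdot\}$ be a sesquilinear form on $V\times W$ such that
\begin{itemize}
\item[(i)] $\{mv,w\}=\{v,m^*w\}$, and this is a normal functional of $m\in M$;
\item[(ii)] if $\{v,w\}=0$ for all $v\in V$, then $w=0$.
\end{itemize}
Then $L_0\preceq K$ for every countably generated closed submodule $L_0$ of $L$.
\end{lemma}

\begin{proof}
Given $v\in V$ and $w\in W$, apply (b) to $\omega(m)=\{mv,w\}$. We get $e\le s(v)$, and a projection $f=f(v,w)\sim e$ with
\begin{equation}\label{f}
\{Mv,mw\}=0\iff mf(v,w)=0 .
\end{equation}
Since $s(fw)\le f\precsim s(v)$, fact (a) gives
\begin{equation}\label{one}
[Mf(v,w)w]\preceq K .
\end{equation}

Fix $w$, and let $t$ be the supremum of the projections $f(v,w)$, $v\in V$. By \eqref{f} and (ii), $tw=w$. So there are $v_1,v_2,\ldots\in V$ such that the projections $t_n=\bigvee_{j\le n}f(v_j,w)$ satisfy $t_nw\to w$.

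The hypotheses of the lemma also hold for $M_n(M)$, $V^n$ and $W^n$, with the sum of the coordinatewise pairings. Put $\mathbf v=(v_1,\dots,v_n)$ and $\mathbf w=(w,0,\dots,0)$. A matrix $\mathbf m=(m_{jl})$ satisfies $\{M_n(M)\mathbf v,\mathbf m\mathbf w\}=0$ exactly when $\{Mv_l,m_{j1}w\}=0$ for all $j$ and $l$, that is, when $m_{j1}t_n=0$ for all $j$. Hence $f(\mathbf v,\mathbf w)=\operatorname{diag}(t_n,0,\dots,0)$, and \eqref{one} gives $[Mt_nw]^n\preceq K^n$ as $M_n(M)$-modules. An intertwining isometry commutes with the scalar matrices, so it is diagonal, and $[Mt_nw]\preceq K$. These modules increase with $n$, and their union is dense in $[Mw]$. By (c), $[Mw]\preceq K$.

Apply this conclusion to $M_n(M)$ and $(w_1,\dots,w_n)\in W^n$. In the same way we obtain $[Mw_1+\dots+Mw_n]\preceq K$. Since $W$ is dense, $L_0\subseteq[\bigcup_jMw_j]$ for some sequence $(w_j)$ in $W$, and (c) completes the proof.
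\end{proof}

The second lemma deals with uncountable multiplicities. Here $\dim$ is the Hilbert space dimension.

\begin{lemma}\label{cardinal}
Suppose that $M$ has a weak*-dense separable C*-subalgebra, that $L_0\preceq K$ for every separable closed submodule $L_0$ of $L$, and that
\begin{equation}\label{dim}
\dim zL\le\dim zK+\aleph_0
\end{equation}
for all central projections $z\in M$. Then $L\preceq K$.
\end{lemma}

\begin{proof}
The centre of $N$ is the image of the centre of $M$. By a maximality argument, it suffices to find a nonzero central $z$ with $zL\preceq zK$ under any given nonzero central projection $z_0$ of $N$. Choose a nonzero central $z\le z_0$ for which $\kappa=\dim zL$ is least. Then $\dim z'L=\kappa$ for all nonzero central $z'\le z$. If $\kappa\le\aleph_0$, we are done.

Let $\kappa$ be uncountable. Cyclic modules are separable, so the projection onto $zL$ is an orthogonal sum $\sum_{\beta<\kappa}q_\beta$ of projections in $N$ with separable ranges. We choose orthogonal projections $p_\beta\le zP$ with $p_\beta\sim q_\beta$ by transfinite induction. At stage $\beta$, put $p=zP-\sum_{\alpha<\beta}p_\alpha$. If $q_\beta\precsim p$ fails, the comparison theorem gives a nonzero central $z'\le z$ with $z'p\precsim z'q_\beta$. Then
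$$\dim z'K+\aleph_0\le(|\beta|+1)\aleph_0<\kappa=\dim z'L,$$
contrary to \eqref{dim}. So $p_\beta$ can be chosen, and $zL\preceq zK$.
\end{proof}

\section{Equivalence of representations on different domains}

We now compare two maps $\Phi$ and $\Psi$ on $A_1\times\dots\times A_k$, whose values are operators from $G$ to $H$. We assume that $\Phi$ has an unbounded Stinespring representation on $(\E,\F)$, with representations $\pi_j$ on $K_j$, and that $\Psi$ has one on $(\E',\F')$, with representations $\rho_j$ on $L_j$.

\begin{definition}
We say that $\Phi$ is \emph{C*-continuous at $i$} if there is a C*-seminorm on $A_i$ for which the maps $a_i\mapsto\Phi(a)\gamma$ and $a_i\mapsto\Phi(a)^*\eta$ are continuous, for all $\gamma\in\E$, all $\eta\in\F$ and all values of the other variables. The same term is used for $\Psi$, with $\E'$ and $\F'$.
\end{definition}

This is automatic when $A_i$ is a C*-algebra. Indeed, the functionals $a_i\mapsto\la\Phi(a)\gamma,\eta\ra$ are coefficients of $\pi_i$, so they are continuous. Since $\E$ and $\F$ are dense, both maps have closed graphs.

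We first show that a minimal representation is contained in every other one, whatever the domains are.

\begin{theorem}\label{least}
Suppose that the representation of $\Psi$ is minimal and that $\Phi(a)\subseteq\overline{\Psi(a)}$ for all $a$. Fix $i$.
\begin{itemize}
\item[(i)] If $\Phi$ and $\Psi$ are C*-continuous at $i$, then $\sigma\preceq\pi_i$ for every countably generated subrepresentation $\sigma$ of $\rho_i$.
\item[(ii)] If all the $A_j$ are C*-algebras and $A_i$ is separable, then $\rho_i\preceq\pi_i$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{exist} we may assume that both representations are minimal, so $\pi_i$ and $\rho_i$ are nondegenerate. Write $K=K_i$, $L=L_i$ and $a=(b,a_i,c)$, where $b=(a_1,\dots,a_{i-1})$ and $c=(a_{i+1},\dots,a_k)$. With the maps of \eqref{rl}, put
\begin{align*}
r(c,\gamma)&=r_i(a_{i+1}\otimes\dots\otimes a_k\otimes\gamma),\\
l(b,\eta)&=l_i(a_{i-1}^*\otimes\dots\otimes a_1^*\otimes\eta).
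\end{align*}
Let $r'$ and $l'$ be the corresponding maps for $\Psi$.

(i) Give $A_i$ the maximum of the two given C*-seminorms and of $\|\pi_i(\cdot)\|$ and $\|\rho_i(\cdot)\|$. When $A_i$ is a C*-algebra, we simply use its norm. Let $M$ be the bidual of the Hausdorff completion. Then $K$ and $L$ are normal unital $M$-modules. The maps $a_i\mapsto\Phi(b,a_i,c)\gamma$ and $a_i\mapsto\Psi(b,a_i,c)^*\eta'$ extend, with the same norms, to maps on $M$ which are continuous from the weak* topology to the weak topology. We denote the extensions by $\Phi(b,m,c)\gamma$ and $\Psi^\dagger(b,m,c)\eta'$.

For $m\in M$, $\gamma\in\E$, $\eta\in\F$, $\gamma'\in\E'$ and $\eta'\in\F'$ we have
\begin{align}
\la\Phi(b,m,c)\gamma,\eta\ra&=\la m\,r(c,\gamma),l(b,\eta)\ra,\label{e1}\\
\la\gamma',\Psi^\dagger(b,m,c)\eta'\ra&=\la m\,r'(c,\gamma'),l'(b,\eta')\ra,\label{e2}\\
\la\Phi(b,m,c)\gamma,\eta'\ra&=\la\gamma,\Psi^\dagger(b,m,c)\eta'\ra.\label{e3}
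\end{align}
These identities hold for $m\in A_i$, the last one because $\Phi(a)\subseteq\overline{\Psi(a)}$. They extend to $M$ by normality.

Let $V\subseteq K$ and $W\subseteq L$ consist of the finite sums
$$v=\sum_tm_t\,r(c_t,\gamma_t),\qquad w=\sum_sn_s\,l'(b_s,\eta_s'),$$
with $m_t,n_s\in M$, $\gamma_t\in\E$ and $\eta'_s\in\F'$. Both spaces are $M$-invariant, and $W$ is dense by minimality. For $m,n\in M$ put
$$\hat v(b,n)=\sum_t\Phi(b,n^*m_t,c_t)\gamma_t,\qquad \check w(m,c)=\sum_s\Psi^\dagger(b_s,n_s^*m,c)\eta_s' .$$
By \eqref{e1} and \eqref{e2},
\begin{align}
\la\hat v(b,n),\eta\ra&=\la v,n\,l(b,\eta)\ra&&(\eta\in\F),\label{hat}\\
\la\gamma',\check w(m,c)\ra&=\la m\,r'(c,\gamma'),w\ra&&(\gamma'\in\E').\label{check}
\end{align}
Thus $\hat v$ depends only on the vector $v$, and $\check w$ only on the vector $w$. By \eqref{e3} we may define
\begin{equation}\label{pair}
\{v,w\}=\sum_s\la\hat v(b_s,n_s),\eta_s'\ra=\sum_t\la\gamma_t,\check w(m_t,c_t)\ra .
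\end{equation}
The first sum does not depend on the expression chosen for $v$, and the second does not depend on the one chosen for $w$. So this is a well defined sesquilinear form. Moreover,
$$\{mv,w\}=\sum_{s,t}\la\Phi(b_s,n_s^*mm_t,c_t)\gamma_t,\eta_s'\ra=\{v,m^*w\}$$
is normal in $m$. If $\{V,w\}=0$, then every $\check w(m,c)$ is orthogonal to $\E$ and so vanishes. Then $w=0$, by \eqref{check} and minimality. Lemma \ref{pairing} now gives (i).

(ii) By (i) and Lemma \ref{cardinal}, it remains to prove \eqref{dim}. The maps $a\mapsto\Phi(a)\gamma$ and $a\mapsto\Psi(a)^*\eta'$ are separately continuous, hence bounded by the uniform boundedness principle. Therefore
$$p(v)=\sup\|\hat v(b,n)\|,\qquad p'(w)=\sup\|\check w(m,c)\|$$
are finite, where $m$, $n$ and the entries of $b$ and $c$ range over the unit balls.

Let $z\in M$ be a central projection, put $\kappa=\dim zK+\aleph_0$, and suppose that $\dim zL>\kappa$. Since $zW$ is dense in $zL$, we can choose $w_\beta\in zW$ for $\beta<\kappa^+$, each outside the closed span of its predecessors. Passing to a subfamily of cardinality $\kappa^+$, we may assume that $\|w_\beta\|+p'(w_\beta)$ is bounded. Choose $\zeta_\beta\in L$ with
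$$\la\zeta_\beta,w_\beta\ra=1,\qquad\la\zeta_\beta,w_\alpha\ra=0\quad(\alpha<\beta).$$

Fix $\beta$. Approximate $\zeta_\beta$ in norm by a finite sum $\sum_tm_t\,r'(c_t,\gamma_t')$, and then approximate each $\gamma'_t$ by some $\gamma_t\in\E$. Put $v_\beta=z\sum_tm_t\,r(c_t,\gamma_t)\in zV$. Since $zw_\alpha=w_\alpha$, \eqref{check} and \eqref{pair} give
$$\{v_\beta,w_\alpha\}-\Big\la\sum_tm_t\,r'(c_t,\gamma_t'),w_\alpha\Big\ra=\sum_t\la\gamma_t-\gamma'_t,\check w_\alpha(m_t,c_t)\ra .$$
The bound on $\|w_\alpha\|+p'(w_\alpha)$ makes both approximations uniform in $\alpha$. So we can arrange that
\begin{equation}\label{tri}
|\{v_\beta,w_\beta\}-1|<\tfrac13,\qquad|\{v_\beta,w_\alpha\}|<\tfrac13\quad(\alpha<\beta).
\end{equation}
Passing to a subfamily again, we may also assume that $p(v_\beta)$ is bounded.

The norm topology of $zK$ has a base of cardinality at most $\kappa$. Hence there is an $\alpha$ such that every neighbourhood of $v_\alpha$ contains $v_\beta$ for $\kappa^+$ many $\beta$. Choose $\beta_j>\alpha$ with $v_{\beta_j}\to v_\alpha$. For fixed $b$ and $n$, the sequence $\hat v_{\beta_j}(b,n)$ is bounded, and by \eqref{hat} it converges to $\hat v_\alpha(b,n)$ when tested against $\F$. So it converges weakly. By \eqref{pair}, $\{v_{\beta_j},w_\alpha\}\to\{v_\alpha,w_\alpha\}$, which contradicts \eqref{tri}.
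\end{proof}

\begin{theorem}\label{main}
Let $\Phi$ and $\Psi$ have minimal unbounded Stinespring representations on arbitrary pairs $(\E,\F)$ and $(\E',\F')$, and suppose that $\overline{\Phi(a)}=\overline{\Psi(a)}$ for all $a$. Fix $i$.
\begin{itemize}
\item[(i)] If $\Phi$ and $\Psi$ are C*-continuous at $i$, in particular if $A_i$ is a C*-algebra, then $\pi_i$ and $\rho_i$ have the same countably generated subrepresentations up to unitary equivalence. Thus they are quasi-equivalent, and they are unitarily equivalent if both are countably generated.
\item[(ii)] If all the $A_j$ are C*-algebras and $A_i$ is separable, then $\pi_i$ and $\rho_i$ are unitarily equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{least} in both directions.
\end{proof}

\begin{corollary}\label{linear}
Let $A$ be any C*-algebra, let $G$ and $H$ be separable, and let $\varphi:A\to B(G,H)$ be a bounded linear map. Then $\varphi$ has a minimal unbounded Stinespring representation on every pair of dense subspaces of countable algebraic dimension. All minimal unbounded Stinespring representations of $\varphi$, on any domains, have the same *-representation $\pi_\varphi$ up to unitary equivalence. Moreover, $\pi_\varphi\preceq\pi$ for the *-representation $\pi$ in any unbounded Stinespring representation of $\varphi$.
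\end{corollary}

\begin{proof}
Existence follows from Proposition \ref{criterion}. In any representation, $\ran X_1$ is the range of the bounded operator $X_1(I+X_1^*X_1)^{-1/2}$ on $G$, so it is separable. Hence minimal representations are countably generated, and Theorems \ref{least}(i) and \ref{main}(i) apply.
\end{proof}

The operators $T_i$ of \cite{C2} do not survive a change of domains, even for $A=\C$ and $\varphi(t)=tI$ on $\ell^2$. By a theorem of von Neumann, see \cite{FW}, there are bounded positive injective operators $D_1,D_2$ with $\ran D_1\cap\ran D_2=0$. The formulas $\varphi(t)=D_j^{-1}tD_j$ are minimal representations on $(\ell^2,\ran D_j)$. If $TD_1=D_2$ and $\zeta\in\dom T^*$, then $D_1T^*\zeta=D_2\zeta$, so $\zeta=0$. Hence no such $T$ is closable.

\section{Two counterexamples}\label{sec:ex}

The first example shows that C*-continuity cannot be omitted from Theorem \ref{main}(i), even when all spaces are separable.

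\begin{example}
Let $A=C^\infty(\T)$ and $G=H=L^2(\T)$, and let $\Phi(f)=[d/dt,f]$ be multiplication by $f'$. Let $\mathscr T$ be the space of trigonometric polynomials and $\mathscr S$ the space of dyadic step functions. Both are dense and have countable dimension. For $\gamma,\eta\in\mathscr T\cup\mathscr S$, the distributional derivative of $\gamma\bar\eta$ is a finite measure $\mu_{\gamma\eta}$, and
$$\la\Phi(f)\gamma,\eta\ra=-\int f\,d\mu_{\gamma\eta}.$$
This is a coefficient of the multiplication representation on $L^2(|\mu_{\gamma\eta}|)$. By Lemma \ref{glue} and Theorem \ref{exist}, $\Phi$ has a minimal unbounded Stinespring representation on each of the pairs $(\mathscr T,\mathscr T)$, $(\mathscr S,\mathscr S)$ and $(\mathscr T,\mathscr S)$. In each case the *-representation is contained in a direct sum of the corresponding multiplication representations.

For $(\mathscr T,\mathscr T)$ its spectral measure is absolutely continuous, and for $(\mathscr S,\mathscr S)$ it is purely atomic. So these two nonzero representations are disjoint. For $(\mathscr T,\mathscr S)$, take $\gamma=1$ and let $\eta$ be the indicator function of a proper dyadic arc. Then $\mu_{\gamma\eta}$ has atoms, so this representation is not equivalent to the one for $(\mathscr T,\mathscr T)$. Thus uniqueness fails even if only $\F$ is changed.
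\end{example}

The second example shows that the countability assumptions cannot be omitted from either part of Theorem \ref{main}.

\begin{example}
Let $I$ be uncountable, and let $\Omega=\{-1,1\}^{\N\times I}$, with Haar measure and coordinate functions $\epsilon_{m\alpha}$. Let $A=C(\Omega)$, let $\tau$ be the integral, and let $\lambda$ be the multiplication representation on $L^2(\Omega)$. Put $G=\ell^2(I)$, and define isometries $U_m:G\to L^2(\Omega)$ by $U_m\delta_\alpha=\epsilon_{m\alpha}$. Set $S_0=0$ and
$$S_n(a)=16^{-n}\sum_{m=1}^{16^n}U_m^*\lambda(a)U_m\qquad(n\ge1).$$
For $n\ge1$, the diagonal entries of $S_n(a)$ equal $\tau(a)$. The other entries are $\tau(ah_{\alpha\beta})$, where $h_{\alpha\beta}=16^{-n}\sum_{m\le16^n}\epsilon_{m\alpha}\epsilon_{m\beta}$. These functions have $L^2$-norm $4^{-n}$ and are orthogonal for distinct unordered pairs $\{\alpha,\beta\}$. Estimating the Hilbert--Schmidt norm by Bessel's inequality, we get
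$$\|S_n(a)-\tau(a)I_G\|\le\sqrt2\;4^{-n}\|a\| .$$
So, with $H=\bigoplus_{n\ge1}G$, the formula
$$\varphi(a)\gamma=\big(2^n(S_n(a)-S_{n-1}(a))\gamma\big)_{n\ge1}$$
defines a bounded linear map $\varphi:A\to B(G,H)$. Let $\F\subseteq H$ be the space of finitely supported sequences. Put $J\theta=(2^{-n}\theta)_{n\ge1}$ for $\theta\in G$, and let $\F'$ be the algebraic direct sum $\F+JG$. A telescoping sum gives
\begin{equation}\label{tele}
\la\varphi(a)\gamma,J\theta\ra=\tau(a)\la\gamma,\theta\ra .
\end{equation}

For $\eta\in\F$ we can write
$$\la\varphi(a)\gamma,\eta\ra=\sum_m\la\lambda(a)U_m\gamma,U_m\theta_m(\eta)\ra,$$
where the $\theta_m:\F\to G$ are linear and only finitely many $\theta_m(\eta)$ are nonzero. Hence $r(\gamma)=(2^{-m}U_m\gamma)_m$ and $l(\eta)=(2^mU_m\theta_m(\eta))_m$ give a dilation on countably many copies of $\lambda$. By Theorem \ref{exist}, $\varphi$ has a minimal unbounded Stinespring representation on $(G,\F)$ whose *-representation $\pi$ is countably generated.

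By \eqref{tele}, the maps
$$r'(\gamma)=(r(\gamma),1\otimes\gamma),\qquad l'(\eta+J\theta)=(l(\eta),1\otimes\theta)$$
give a dilation for $(G,\F')$, with the extra summand $\lambda\otimes I_G$. So there is also a minimal unbounded Stinespring representation on $(G,\F')$. Let $\rho$ be its *-representation. Restriction to $JG$ gives a dilation, with representation $\rho$, of the form $(\theta,a,\gamma)\mapsto\tau(a)\la\gamma,\theta\ra$. That form has the minimal dilation $\lambda\otimes I_G$, so $\lambda\otimes I_G\preceq\rho$ by Lemma \ref{reduce}(ii). But $\lambda\otimes I_G$ is not countably generated, since countably many vectors in $L^2(\Omega)\otimes\ell^2(I)$ involve only countably many elements of $I$. Therefore $\pi$ and $\rho$ are not unitarily equivalent.
\end{example}

\end{document}
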